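# VARIABLE COSMOLOGICAL CONSTANT BEYOND SPHERICAL SYMMETRY: ROTATING AND MULTI-CENTRE GEOMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the regular geometries generated by a variable cosmological term $\Lambda_{\mu\nu}$ to rotating and multi-centre configurations, keeping the vacuum algebraic type [(II)(II)] exactly at every point. Every subextremal Kerr or Kerr–de Sitter exterior can be joined smoothly to a de Sitter core by such a term, with the weak energy condition valid everywhere. The result can be a black hole, an extreme black hole or a particlelike structure. For Kerr spins $|a|<\sqrt3M/2$ the whole source can be hidden behind the Kerr horizon. With a Kerr–Newman exterior the dominant energy condition can be met for every $|a|<M$. We also obtain static configurations with any number of de Sitter cores. The proof solves the nonlinear equations that express the algebraic type along a deep throat, in which the spin is removed in small steps.

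## I. INTRODUCTION

Einstein's term $\Lambda g_{\mu\nu}$ singles out no rest frame, and for this reason Gliner identified it with a vacuum [1]. The Bianchi identities force $\Lambda$ to be constant. Dymnikova observed that variability becomes possible when boost invariance is required in only one direction [2,3]. In geometrical units, with signature $(-+++)$, the field equations are then

$$G_{\mu\nu}+\Lambda_{\mu\nu}=0,\qquad \Lambda^\mu{}_\nu=8\pi\,{\rm diag}(\rho,\rho,-p_\perp,-p_\perp)\tag{1}$$

in some orthonormal frame at each point. We call a metric with this property a *$\Lambda$-metric*. The weak energy condition (WEC) reads

$$\rho\ge0,\qquad\rho+p_\perp\ge0,\tag{2}$$

and the dominant energy condition (DEC) adds $p_\perp\le\rho$.

**Spherical vacuum –** The main result of Ref. [3] is a family of regular spherical $\Lambda$-metrics. They connect a de Sitter centre to a Schwarzschild or Schwarzschild–de Sitter exterior, and describe a black hole ($\Lambda$BH), an extreme $\Lambda$BH, or a horizonless $\Lambda$ particle. The WEC holds whenever the density is nonnegative and decreases outwards. Regular models obeying the WEC with an exactly Schwarzschild exterior appear in Ref. [4].

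**The problem of rotation –** The standard rotating versions [5–7] use the Carter–Gürses–Gürsey metric [8,9], which has one free radial function. They retain the type (1) but violate the WEC [10,11]. Torres and Fayos proved this for regular mass functions with a Taylor expansion at the centre [12]. Maeda extended the result [13], and Torres treated de Sitter backgrounds [14]. Ref. [7] argues that an electrodynamic condition on an interior de Sitter surface prevents the violation. No choice of a smooth radial profile alone can do so, as we recall in Section II.

Outside this class, slowly rotating regular models have been built with a thin shell [15]. Beltracchi imposed the type (1) on a string cloud to second order in the spin [16]. To our knowledge, no smooth $\Lambda$-metric with a regular centre, a Kerr exterior and the WEC was known for any nonzero spin. The difficulty is that (1) imposes four nonlinear differential equations on the metric, and interpolating between two solutions does not preserve them.

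**Rotating and multi-centre configurations –** We prove three statements. All metrics in them are $C^\infty$ on $\mathbb R\times\mathbb R^3$, stationary and axisymmetric. Cosmological horizons are not counted.

**A.** *Take a Kerr–de Sitter black hole with cosmological constant $\lambda\ge0$ and a nondegenerate event horizon $r=r_+$ of area $\mathcal A_+$. For $\lambda=0$ this means any $|a|<M$. Let $\delta>0$ and*

$$\Lambda>12\pi/\mathcal A_+ .\tag{3}$$

*There is a $\Lambda$-metric obeying the WEC which equals the given metric for $r\ge r_++\delta$, and equals de Sitter space with constant $\Lambda$ near the centre. It can be chosen with two simple horizons, one degenerate horizon, or none.*

*If $\lambda=0$ and $|a|<\sqrt3M/2$, or more generally if (27) below holds, there is also a two-horizon solution which equals the given metric on a neighbourhood of $r\ge r_+$.*

**B.** *For every $|a|<M$ there are $\Lambda$-metrics of all three horizon types which obey the DEC and have a de Sitter core. At large $r$ they equal a Kerr–Newman metric of mass $M$ and angular momentum $aM$.*

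**C.** *Take a Majumdar–Papapetrou metric with finitely many collinear centres of masses $m_i>0$, and numbers $\Lambda_i>3/m_i^2$. There is a static $\Lambda$-metric obeying the WEC which equals it outside arbitrarily small coordinate balls about the centres. The $i$th ball contains a de Sitter core with constant $\Lambda_i$, and its horizon type can be chosen freely.*

**Deep throat –** We first lead the exterior into a near-horizon throat of the Bardeen–Horowitz kind [17]. There we reduce the spin by a small amount, move further down, and repeat. A step $\Delta a$ changes the area only by $O(\Delta a^2)$.

Several ideas are borrowed from other problems. Rounding a sphere along a long collar follows Mantoulidis and Schoen [18]. Solving an underdetermined system with compact support, and absorbing its obstructions in parameters, follows Corvino [19]. Quadratic terms were used to shift linearly conserved quantities by Czimek and Rodnianski [20]. The new ingredient is a gluing construction for the algebraic condition (1).

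**Structure of this paper –** Section II collects the properties of the Carter form. Section III contains the gluing construction. Statements A and B are proved in Section IV, and statement C in Section V.

## II. COSMOLOGICAL TERM $\Lambda_{\mu\nu}$ WITH ROTATION

The Carter form is

$$g=-\frac Q\Sigma\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2+\frac{\Theta\sin^2\theta}{\Sigma}\Big(\frac{r^2+a^2}{\Xi}d\varphi-a\,dt\Big)^2+\Sigma\Big(\frac{dr^2}{Q}+\frac{d\theta^2}{\Theta}\Big),\tag{4}$$

where $Q=Q(r)$ and

$$x=\cos\theta,\quad \Sigma=r^2+a^2x^2,\quad \Theta=1+\tfrac13\lambda a^2x^2,\quad \Xi=1+\tfrac13\lambda a^2 .$$

Zeros of $Q$ are horizons, and the metric extends smoothly across them in Eddington–Finkelstein coordinates. Kerr–de Sitter space has $Q=Q_K=(r^2+a^2)(1-\lambda r^2/3)-2Mr$ and $\mathcal A_+=4\pi(r_+^2+a^2)/\Xi$. We take $a\ge0$.

For every $Q$, (4) is a $\Lambda$-metric [8,9,12], with

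$$8\pi\rho=\lambda+\frac Z{\Sigma^2},\qquad 8\pi(\rho+p_\perp)=\frac{2Z}{\Sigma^2}-\frac{Z'}{2r\Sigma},\tag{5}$$

$$Z=Z_0+Q-rQ',\qquad Z_0=r^2-a^2-\lambda r^2\big(r^2+\tfrac13a^2\big).\tag{6}$$

If $M$ in $Q_K$ is replaced by a mass function $m(r)$, then $Z=2r^2m'$. In particular $Z=0$ for $Q_K$, so $Z_0(r_+)=r_+Q_K'(r_+)>0$. The WEC holds if

$$Z\ge0,\qquad 4rZ\ge(r^2+a^2)Z'.\tag{7}$$

**Obstruction –** On the axis, the WEC says that $Z/(r^2+a^2)^2$ is nonincreasing. If $8\pi\rho\to\lambda$ at infinity, this ratio tends to zero there. Bounded density in the equatorial plane requires $Z(0)=0$. For $a\neq0$ these facts force $Z\equiv0$. We must therefore leave the class (4) before reaching the centre.

**Joining two profiles –** Let $\Psi$ be smooth and convex, with $\Psi(u)=0$ for $u\le-\gamma$ and $\Psi(u)=u$ for $u\ge\gamma$, where $\gamma>0$ is small. Then $0\le\Psi'\le1$ and $\Psi-u\Psi'\ge0$. Put

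$$Q=Q_2+\Psi(D),\qquad D=Q_1-Q_2 .\tag{8}$$

This function lies between $\max(Q_1,Q_2)$ and $\max(Q_1,Q_2)+\gamma$. It equals the maximum where $|D|\ge\gamma$. Moreover

$$(Q,Q',Q'')=\Psi'\,(Q_1,Q_1',Q_1'')+(1-\Psi')\,(Q_2,Q_2',Q_2'')+(\Psi-D\Psi',\,0,\,\Psi''D'^2).$$

Both expressions in (5) are affine in $(Q,Q',Q'')$, with nonnegative coefficients of $Q$ and $Q''$. Hence *$Q$ obeys the WEC whenever $Q_1$ and $Q_2$ do.*

## III. THROAT GEOMETRY

### A. Near-horizon metrics

Suppose that $Q=c(r-r_0)^2$ for $r$ slightly above $r_0$, with $c>0$. In this section $r_0$ is the unit of length. Substituting

$$r=1+\eta z,\qquad t=(1+a^2)T/\eta,\qquad\varphi=\phi+\Xi aT/\eta$$

in (4), and writing $q=cz^2$, we obtain

$$\begin{aligned}g_{a,\eta}={}&-\frac q\Sigma\Big((1+a^2x^2)\,dT-\frac{\eta a\sin^2\theta}{\Xi}d\phi\Big)^2+\Sigma\Big(\frac{dz^2}q+\frac{d\theta^2}\Theta\Big)\\&+\frac{\Theta\sin^2\theta}{\Sigma}\Big(\frac{r^2+a^2}{\Xi}d\phi+az(2+\eta z)\,dT\Big)^2.\end{aligned}\tag{9}$$

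This family is smooth through $\eta=0$, and we allow small $\eta$ of either sign. The map $(z,T)\mapsto(\alpha z,T/\alpha)$ pulls $g_{a,\eta}$ back to $g_{a,\alpha\eta}$. Moving down the throat therefore makes $\eta$ as small as we wish.

The limit $\Gamma_a=g_{a,0}$ has density and pressure (5), with $r=1$ and

$$Z=1-a^2-\lambda\big(1+\tfrac13a^2\big),\qquad Z'=2(1-c)-\lambda\big(4+\tfrac23a^2\big).\tag{10}$$

We fix $c$ and $\lambda$, denote the initial spin by $a_0$, and assume

$$\rho>0,\quad\rho+p_\perp>0\quad\text{on }\Gamma_a\text{ for all }0\le a\le a_0.\tag{11}$$

The *slab* is the region $1\le z\le2$.

### B. Equations for the algebraic type

All metrics in this section have the form

$$g=-N^2dT^2+A^2dz^2+B^2d\theta^2+C^2(d\phi-\omega\,dT)^2,\tag{12}$$

with coefficients depending on $z$ and $\theta$. For $\Gamma_a$, with $\sigma_a=(1+a^2)/\Xi$,

$$N^2=\Sigma q,\quad A^2=\Sigma/q,\quad B^2=\Sigma/\Theta,\quad BC=\sigma_a\sin\theta,\quad\omega=-2az/\sigma_a .$$

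Number the orthonormal frame of (12) by $0,1,2,3$ in the order written. The symmetry $(T,\phi)\to(-T,-\phi)$ splits the Ricci endomorphism into a $(0,3)$ block and a $(1,2)$ block. On $\Gamma_a$ each block has the distinct eigenvalues $-8\pi p_\perp<8\pi\rho$. For $g$ close to $\Gamma_a$ in $C^2$, the blocks thus have real eigenvalues $\kappa_0<\kappa_3$ and $\kappa_1<\kappa_2$. Condition (1) becomes $\kappa_0=\kappa_1$ and $\kappa_2=\kappa_3$.

We need a form of these equations that is smooth on the axis. The spectral projectors for the separated groups $\{\kappa_0,\kappa_1\}$ and $\{\kappa_2,\kappa_3\}$ depend smoothly on the Ricci endomorphism. Let $X$ and $Y$ be its trace-free parts on the two corresponding planes, each extended by zero on the other plane. Taking components and $\Sigma$ from $\Gamma_a$, define

$$E_1(g)=\tfrac12\Sigma\,(X^1{}_1-X^0{}_0),\qquad E_2(g)=\tfrac12\Sigma\,(Y^2{}_2-Y^3{}_3).\tag{13}$$

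These equal $\frac12\Sigma(\kappa_1-\kappa_0)$ and $\frac12\Sigma(\kappa_2-\kappa_3)$, multiplied by factors $1+O(\|g-\Gamma_a\|_{C^2})$. So $g$ is a $\Lambda$-metric exactly when $E=(E_1,E_2)=0$.

Here $E_1$ is a scalar. We regard $E_2$ as a *shear*, meaning the endomorphism $E_2\,{\rm diag}(1,-1)$ of the tangent planes of the spheres. Smoothness and norms of shears refer to this tensor. With this convention $E$ is a smooth function of $g$ and its first two derivatives, including on the axis.

Let $\nabla$ and $\mathcal K$ be the connection and Gaussian curvature of $A^2dz^2+B^2d\theta^2$. Then, for $i,j=1,2$,

$$R_{00}=\frac{\nabla\!\cdot\!(C\nabla N)}{NC}-\frac{C^2|\nabla\omega|^2}{2N^2},\qquad R_{33}=-\frac{\nabla\!\cdot\!(N\nabla C)}{NC}-\frac{C^2|\nabla\omega|^2}{2N^2},$$

$$R_{ij}=\mathcal K\delta_{ij}-\frac{\nabla_i\nabla_jN}N-\frac{\nabla_i\nabla_jC}C+\frac{C^2\nabla_i\omega\nabla_j\omega}{2N^2}.$$

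With $\partial_1=A^{-1}\partial_z$ and $\partial_2=B^{-1}\partial_\theta$, these give

$$R_{11}+R_{00}=-\frac{\partial_1^2B}B-\frac{\partial_1^2C}C+\partial_1\ln N\,\partial_1\ln(BC)+\frac{\partial_2\big(NAC\,\partial_2\ln\frac NA\big)}{NAC}-\frac{C^2(\partial_2\omega)^2}{2N^2},\tag{14}$$

$$\begin{aligned}R_{22}-R_{33}={}&\frac{\partial_1\big(NBC\,\partial_1\ln\frac CB\big)}{NBC}-\frac{\partial_2^2N}N-\frac{\partial_2^2A}A+\partial_2\ln C\,\partial_2\ln(NA)\\&+\frac{C^2\big[(\partial_1\omega)^2+2(\partial_2\omega)^2\big]}{2N^2}.\end{aligned}\tag{15}$$

Put $NA=e^{2\nu}$. Up to terms quadratic in $\partial_\theta\ln(N/A)$ and $\partial_\theta\omega$, the terms of (15) after the first add up to

$$\frac2{B^2}\Big[-\nu_{\theta\theta}-\nu_\theta^2+\nu_\theta\,\partial_\theta\ln(BC)+\tfrac14B^2C^2\omega_z^2e^{-4\nu}\Big].$$

On $\Gamma_a$ the bracket vanishes, and its last term equals $a^2\sin^2\theta/\Sigma^2$.

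Write a variation of $\Gamma_a$ as

$$\delta\ln N=w+y,\quad\delta\ln A=w-y,\quad\delta\ln B=v+\chi,\quad\delta\ln C=v-\chi,\tag{16}$$

where $w,y,v$ are scalars and $\chi$ is a shear. Off-diagonal Ricci components do not affect the eigenvalues at first order. Equations (14) and (15) therefore yield

$$\delta E_1=L_1y-q\,v_{zz},\qquad\delta E_2=-L_2w+\Theta\mathcal Mv-(q\chi_z)_z,\tag{17}$$

where

$$L_1=\partial_x(1-x^2)\Theta\,\partial_x,\qquad L_2=\Theta(\mathcal D+\mathcal M),$$

$$\mathcal D=(1-x^2)\partial_x^2,\qquad\mathcal M=(1-x^2)\Big(\frac{2a^2x}\Sigma\partial_x+\frac{4a^2}{\Sigma^2}\Big).$$

The first formula in (17) holds for arbitrary $\delta\omega$. The second holds for $\delta\omega=0$.

### C. The linear problem

Fix a smooth cutoff $\zeta(z)$, equal to $1$ for $z\le1.2$ and to $0$ for $z\ge1.8$. Given an outer metric $g_{\rm out}$ and a new spin $a'$, we seek a solution in the form

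$$g=(1-\zeta)\,g_{\rm out}+\zeta\,e^{2\mu}g_{a',\eta}+h .\tag{18}$$

Here $\mu$ and $\eta$ are numbers. The tensor $h$ is a variation (16) with $\delta\omega=0$ which vanishes outside the slab.

Let $\mathcal H^k$ be the space of axisymmetric pairs $f=(f_1,f_2)$, a scalar and a shear, which belong to the Sobolev space $H^k(\mathbb R\times S^2)$ and vanish outside the slab. Linearize (18) in $(h,\mu,\eta)$ at $g_{\rm out}=\Gamma_a$, $a'=a$.

*There is a linear map $f\mapsto(h,\mu,\eta)$ that solves $\delta E=f$, with $h$ vanishing outside the slab. It is bounded from $\mathcal H^k$ to $H^{k+2}\times\mathbb R^2$ for every $k\ge0$.*

We construct it in four steps.

**Two moments –** Let $\bar f(z)$ be the spherical mean of $f_1/q$. From (9),

$$BC=\Xi^{-1}(r^2+a^2)\sin\theta\,\big(1+O(\eta^2)\big).$$

The parameters thus contribute $v=\zeta\,[\mu+\eta z/(1+a^2)]$. Their contribution to $\delta E$ is smooth and supported in the slab, and by (17) its $\bar f$ equals $-v_{zz}$. Choose

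$$\eta=(1+a^2)\int\bar f\,dz,\qquad\mu=-\int z\bar f\,dz,\tag{19}$$

and subtract this contribution from $f$. Both moments of the new $\bar f$ vanish. Hence $v_0''=-\bar f$ has a solution $v_0(z)$ supported in $[1,2]$.

**Angular inversion –** Expand scalars in $P_l(x)$, and shears in $(1-x^2)P_l''(x)$ with $l\ge2$. Let $K$ multiply the $l$th harmonic by $k_l=\sqrt{1+l(l+1)}$. On either kind of field, $K^2$ is minus the spherical Laplacian plus a constant.

The elliptic operator $L_1={\rm div}(\Theta\,{\rm grad})$ is invertible on scalars of zero mean, and its inverse gains two angular derivatives.

The operator $\mathcal D$ sends a normalized scalar harmonic to a normalized shear harmonic multiplied by $\sqrt{(l-1)l(l+1)(l+2)}$. It therefore maps scalars in $H^{j+2}(S^2)$ onto shears in $H^j(S^2)$, with kernel spanned by $1$ and $x$. The operator $\mathcal M$ is a first-order differential operator from scalars to shears, with smooth coefficients. Thus $L_2$ is Fredholm of index two.

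Elements of the kernel of $L_2$ are smooth and solve a second-order ordinary differential equation on $(-1,1)$, so the kernel has dimension at most two. It follows that $L_2$ is onto. Selecting the solution orthogonal to the kernel gives a right inverse $L_2^{-1}$ that gains two angular derivatives.

**Radial splitting –** Angular inversion gains no derivatives in $z$. We recover them by writing any scalar or shear $u$ supported in the slab as

$$u=K^2Uu+\partial_z^2Vu,\tag{20}$$

where $U$ and $V$ gain two derivatives in all directions and keep the support in the slab.

Take smooth functions $\psi_\pm(z)$ with $\psi_++\psi_-=1$, where $\psi_+=0$ for $z\ge1.6$ and $\psi_-=0$ for $z\le1.4$. Take a cutoff $\vartheta_+$ equal to $1$ for $z\le1.7$ and to $0$ for $z\ge1.9$, and put $\vartheta_-(z)=\vartheta_+(3-z)$. Define

$$Vu=\sum_\pm\vartheta_\pm(3K\pm\partial_z)(K\pm\partial_z)^{-3}\psi_\pm u,\qquad Uu=K^{-2}(u-\partial_z^2Vu).$$

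On each harmonic, $(K\pm\partial_z)^{-1}$ is convolution with $e^{-k_l|z|}$ restricted to $\pm z>0$. It gains one derivative and moves supports in one direction only. Hence $V$ has the required properties.

The identity $(K\pm\partial_z)^3=K^2(K\pm3\partial_z)+\partial_z^2(3K\pm\partial_z)$ shows that

$$Uu=\sum_\pm\vartheta_\pm(K\pm3\partial_z)(K\pm\partial_z)^{-3}\psi_\pm u+\text{terms containing derivatives of }\vartheta_\pm .$$

The sum gains two derivatives. In the other terms the supports of $\vartheta_\pm'$ and $\psi_\pm$ are at least $0.1$ apart. Their kernels carry a factor $e^{-k_l/10}$, so these terms are smoothing. This proves (20).

**Solution –** Put $f^\circ=f_1/q-\bar f$ and

$$y=q\,L_1^{-1}K^2Uf^\circ,\qquad v=v_0-Vf^\circ .\tag{21}$$

Then put $f^*=(f_2-\Theta\mathcal Mv)/(cz)$ and

$$w=-cz\,L_2^{-1}K^2Uf^*,\qquad\chi=-z^{-1}Vf^*.\tag{22}$$

Since $(q\chi_z)_z=cz\,(z\chi)_{zz}$, substitution in (17) gives $\delta E=f$. We write $h=\mathcal Rf$. The construction depends continuously on $a$, so its bounds are uniform on $[0,a_0]$.

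We shall need one further property. Let $J=K^2-\partial_z^2$. The operators $L_1^{-1}K^2$ and $L_2^{-1}K^2$ commute with $\partial_z$. They differ from $-\Theta^{-1}$ and $\mathcal D^{-1}\Theta^{-1}K^2$ by angular operators of order $-1$, and the spectral inverse $\mathcal D^{-1}$ commutes with $K$. The other factors in $\mathcal R$ commute with $J$, are differential or multiplication operators, or are smoothing and of finite rank. Each commutator with $J$ therefore has order one less than the corresponding product, and

$$[J^n,\mathcal R]\ \text{has order at most }2n-3.\tag{23}$$

### D. Gluing

*Let $g_{\rm out}$ be a smooth $\Lambda$-metric of the form (12) near the slab, and let $a,a'\in[0,a_0]$. Put $d=\|g_{\rm out}-\Gamma_a\|_{C^8}$ on the slab, and $\varepsilon=d+|a-a'|$. If $\varepsilon$ is small, there is a smooth $\Lambda$-metric equal to $g_{\rm out}$ for $z\ge2$ and to $e^{2\mu}g_{a',\eta}$ for $0<z\le1$. Uniformly in $a$ and $a'$,*

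$$\|g-\Gamma_a\|_{C^2({\rm slab})}+|\mu|+|\eta|=O(\varepsilon),\qquad 2\mu+\ln\frac{\sigma_{a'}}{\sigma_a}=O(d+\varepsilon^2).\tag{24}$$

**Existence –** Insert the map $f\mapsto(h,\mu,\eta)$ into (18), and set $\Phi(f)=E(g)$. Outside the slab $g$ is already a $\Lambda$-metric. Since $H^6$ is an algebra in three dimensions, $\Phi$ is a smooth map from a small ball in $\mathcal H^6$ to $\mathcal H^6$. It satisfies

$$\Phi(0)=O(\varepsilon),\qquad D\Phi(f)=1+O(\varepsilon+\|f\|).$$

Thus $f\mapsto f-\Phi(f)$ is a contraction, with a fixed point $f=O(\varepsilon)$. This gives the metric and the first estimate in (24).

**Smoothness –** Freeze $\mu$ and $\eta$ at the values just found. Let $j^2h$ denote $h$ together with its first two derivatives. The equation has the form

$$f+\mathcal N(j^2\mathcal Rf)=0,$$

where $\mathcal N$ is smooth in its argument and in the point. Along the solution, $\mathcal N'j^2=DE(g)-DE(\Gamma_a)$. This operator preserves the symmetry and the support, and its coefficients are $O(\varepsilon)$ in $C^2$.

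Suppose that $f\in\mathcal H^k$ with $k\ge6$. Put $n=\lfloor k/2\rfloor$ and apply $J^n$, which has a scalar principal symbol. The chain rule, Sobolev multiplication and (23) give

$$(1+\mathcal N'j^2\mathcal R)\,J^nf\in\mathcal H^{k+1-2n}.$$

The index on the right is $1$ or $2$. The operator in parentheses is invertible on $\mathcal H^0$, $\mathcal H^1$ and $\mathcal H^2$ by a Neumann series, under a smallness condition independent of $k$. Hence $J^nf\in\mathcal H^{k+1-2n}$, which means $f\in\mathcal H^{k+1}$. By induction $g$ is smooth, including at $z=1$ and $z=2$.

**Area –** Since $E(g)=E(\Gamma_a)=0$, the linearization applied to $g-\Gamma_a$ is $O(\varepsilon^2)$. By (17), the spherical mean $\bar v$ of this variation obeys $\bar v''=O(\varepsilon^2)$. At $z=2$ both $\bar v$ and $\bar v'$ are $O(d)$. At $z=1$,

$$\bar v-z\bar v'=\mu+\tfrac12\ln(\sigma_{a'}/\sigma_a)+O(\varepsilon^2).$$

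Integration gives the second estimate in (24).

**Sign of $\eta$ –** To attach a core we need the area to decrease inwards, which means $\eta>0$. We now show that this can be arranged when $a=a'=0$.

Take a smooth function $\xi(z)\not\equiv0$ supported inside the slab, and put

$$\chi=\xi\sin^2\theta,\qquad w=-\tfrac12(q\xi')'x^2,$$

$$\Gamma^\tau=e^{2\tau w}\Big(-q\,dT^2+\frac{dz^2}q\Big)+e^{2\tau\chi}d\theta^2+e^{-2\tau\chi}\sin^2\theta\,d\phi^2 .$$

This variation solves (17) with $\delta E=0$, so $E(\Gamma^\tau)=O(\tau^2)$. The metric is static, so $\kappa_0=-R_{00}$. Also $\kappa_1\le R_{11}$, because $\kappa_1$ is the smaller eigenvalue of a symmetric block. Equation (14) then gives

$$\kappa_1-\kappa_0\le R_{11}+R_{00}=-2\tau^2(\partial_1\chi)^2 .$$

Add $\Gamma^\tau-\Gamma_0$ to (18), and repeat the existence and smoothness arguments with $\varepsilon=d+|\tau|$. For $g_{\rm out}=\Gamma_0$ the fixed point is $f=-E(\Gamma^\tau)+O(\tau^3)$. By (19),

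$$\eta\ge\frac8{15}\,\tau^2\int\xi'^2dz+O(\tau^3).\tag{25}$$

Fix a small $\tau\ne0$. The fixed point depends continuously on $g_{\rm out}$, so $\eta>0$ for all sufficiently small $d$. The quantities $\mu$, $\eta$ and $g-\Gamma_0$ are as small as we wish. If $g_{\rm out}$ is diagonal, so is $g$.

### E. Removal of the spin

Put $a_j=a_0(1-j/n)$. Move down the throat until $d\le n^{-2}$, and glue from $a_0$ to $a_1$. Factor out the constant $e^{2\mu}$, move down again until $d\le n^{-2}$, and glue from $a_1$ to $a_2$. For large $n$ all these steps are allowed, because the smallness condition is uniform. After $n$ steps the spin is zero. One more step, taken sufficiently deep, makes $\eta$ positive.

At every stage, and between stages, the metric is $C^2$-close to some $\Gamma_a$ after rescaling. The strict inequalities (11) therefore persist. So does $p_\perp<\rho$, if it holds on all $\Gamma_a$.

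By (24), the sum of the numbers $2\mu$ over the $n$ steps is $\ln\sigma_{a_0}+O(1/n)$. Restoring the unit of length, we have shown the following.

*Under assumption (11), the throat can be continued by a smooth $\Lambda$-metric obeying the WEC, which ends in the spherical metric*

$$g=-F\,d\tilde t^{\,2}+\frac{dR^2}F+R^2d\Omega^2,\qquad R^2F=c\,(R-R_0)^2,\tag{26}$$

*for $R$ slightly above $R_0$. The area $4\pi R_0^2$ is as close as we wish to $4\pi(r_0^2+a^2)/\Xi$. If the DEC holds strictly on all $\Gamma_a$, the continuation obeys it.*

## IV. DE SITTER–KERR GEOMETRY

### A. Horizons and objects

**Outer layer –** Decrease $\delta$ if necessary, and take $r_0$ slightly below $r_+$. On $[r_0,r_++\delta]$ the profile $Q_1=(r-r_0)^2$ has $Z$ close to $Z_0(r_+)>0$, and

$$Z'=-\lambda\big(4r^3+\tfrac23a^2r\big)\le0 .$$

So it obeys (7). We have $Q_1>Q_K$ on $[r_0,r_+]$. Since $Q_K'(r_+)>0$, we also have $Q_1<Q_K$ at $r_++\delta$.

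Joining the two profiles by (8) gives a function that obeys the WEC and is positive for $r>r_0$. It equals $Q_K$ for $r\ge r_++\delta$ and $Q_1$ near $r_0$.

In (10), with $c=1$, we have $Z>0$ at the initial spin. Moreover $Z$ increases as $a$ decreases, and $Z'\le0$ throughout. Thus (11) holds, and Section III leads to (26) with $c=1$. By (3) we can arrange

$$R_0>r_\Lambda=\sqrt{3/\Lambda}.$$

**Core –** The metric now has the form (4) with $a=0$ and $Q=R^2F$. It no longer contains $\lambda$, so we use (5)–(7) with $\lambda=0$.

Choose a smooth convex function $q_1(u)$ that equals $u^2$ for $u\ge1$ and is affine with negative slope for $u\le-1$. Its minimum can be chosen negative, zero or positive, giving two simple zeros, one double zero, or none. For small $s>0$ put

$$Q_1(R)=s^2q_1\big((R-R_0)/s\big).$$

This agrees with (26) for $R\ge R_0+s$. On $[r_\Lambda/2,R_0+s]$ we have $Q_1,Q_1'=O(s)$ and $Q_1''\ge0$. Hence $Z=R^2+O(s)$ and $Z'\le2R$, and (7) holds.

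On $[r_\Lambda/2,(r_\Lambda+R_0)/2]$ the function $Q_1$ is positive. The de Sitter profile $R^2-R^4/r_\Lambda^2$ exceeds it at the left end and is negative at the right end. Join the two by (8), and continue with the de Sitter profile to $R=0$. No new zeros appear.

The three choices of $q_1$ give a $\Lambda$BH, an extreme $\Lambda$BH and a $\Lambda$ particle. This proves the first part of statement A.

For $\lambda=0$ and $j=a/M$, condition (3) is a lower bound on the mass,

$$M^2>\frac{3}{2\Lambda\big(1+\sqrt{1-j^2}\big)}.$$

The constant in (3) cannot be lowered within the spherical class of Ref. [3]. There the WEC makes $\rho$ nonincreasing, so $F\ge1-\Lambda R^2/3$. Allowing arbitrarily small $\delta$ then requires $\Lambda r_+^2\ge3$.

For $\lambda=0$ the $\Lambda$ particle is geodesically complete and has no closed causal curves. Indeed, the slices $t={\rm const}$ are spacelike and complete, the lapse is bounded away from zero, and the shift is a bounded multiple of $\partial_\varphi$. The conserved energy and angular momentum therefore bound the velocity of every geodesic relative to the slices, and no geodesic leaves all compact sets in finite affine parameter.

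### B. Vacuum hidden behind the Kerr horizon

Suppose that

$$4r_+Z_0(r_+)>(r_+^2+a^2)\,Z_0'(r_+).\tag{27}$$

For $\lambda=0$ this reads $r_+^2>3a^2$, which is equivalent to $|a|<\sqrt3M/2$. Choose $b>0$ so small that (27) survives the replacement of $Z_0'$ by $Z_0'+br_+$.

Take a smooth function $q_2(u)$ on $u\ge0$ such that:

- $q_2=u^2$ for $u\le1$;
- $q_2''\ge-b$ everywhere;
- $q_2$ has exactly one positive zero $u_1$, and this zero is simple.

A long, weakly concave arc attached to the parabola has these properties. For small $s>0$ put

$$r_0=r_+-(u_1+1)s,\qquad r_-=r_+-s,\qquad Q_1=s^2q_2\big((r-r_0)/s\big).$$

On $[r_0,r_+]$ this profile has $Z=Z_0+O(s)$ and $Z'\le Z_0'+br$, so it obeys (7).

We have $Q_1\ge0>Q_K$ on $[r_0,r_-]$. Both profiles are negative on $(r_-,r_+)$, and $Q_1<Q_K=0$ at $r_+$. Join them by (8) with sufficiently small $\gamma$. The result equals $Q_K$ near $r_+$, is negative on $(r_-,r_+)$, and equals $Q_1$ on a neighbourhood of $[r_0,r_-]$.

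The throat now lies inside the inner horizon $r_-$. We continue it as in Section IV A, using the core without horizons. The only horizons are $r_-$ and the unchanged event horizon $r_+$. This completes the proof of statement A.

### C. Dominant energy condition

Let $\lambda=0$. By (5), the DEC is equivalent to

$$0\le Z'\le\frac{4rZ}{r^2+a^2}.\tag{28}$$

Fix a smooth, compactly supported function $0\le\vartheta\le1$ on $[0,\infty)$, equal to $1$ near zero. For $c<1$ close to $1$, define

$$r_0=M-(1-c)\int_0^\infty\vartheta,\qquad Q''=2-2(1-c)\,\vartheta(r-r_0),\qquad Q(r_0)=Q'(r_0)=0 .$$

Then $Z(r_0)=r_0^2-a^2>0$ and $Z'=2r(1-c)\vartheta$, so (28) holds. At large $r$ we have $Q'=2(r-M)$, and $Z$ is a positive constant. This is the Kerr–Newman metric.

Near $r_0$ we have $Q=c(r-r_0)^2$. By (10) the DEC is strict on every $\Gamma_a$ along the path to zero spin. Section III therefore leads to (26) with the DEC intact.

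It remains to attach a core. Set $R_0=1$. For a spherical metric the DEC reads

$$(R^2F)''\le2,\qquad R^2F''-2F+2\ge0 .\tag{29}$$

The function $F_1=c(1-1/R)^2$ satisfies both inequalities strictly for all $R>0$. The ratio $(1-F_1)/R^2$ has a positive maximum at the point $R_*=1/u<1$, where $c(u-1)(2u-1)=1$. Call this maximum $\Lambda/3$, and replace $F_1$ by $1-\Lambda R^2/3$ for $R\le R_*$. The resulting function is $C^1$, is positive on $(0,1)$, and satisfies (29) as a distribution.

The inequalities (29) are affine in $F$ and invariant under dilations of $R$. Averaging over dilations with a narrow smooth weight therefore preserves them. The average is smooth and has the de Sitter form near zero.

As the weight narrows, the average converges uniformly on $[0,1]$, and converges to $F_1$ with all derivatives on compact subsets of $(R_*,1)$. Since (29) is strict there, a fixed cutoff returns the average to $F_1$ without violating (29) or creating zeros.

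Finally, a small bump of either sign at $R=1$ splits or removes the double zero. This proves statement B.

## V. MULTI-LAMBDA GEOMETRY

The Majumdar–Papapetrou metric [21] is

$$g=-H^{-2}dt^2+H^2d\mathbf x^2,\qquad H=1+\sum_i\frac{m_i}{|\mathbf x-\mathbf x_i|}.\tag{30}$$

Its stress tensor is that of an electrostatic field, so it is a $\Lambda$-metric with $p_\perp=\rho\ge0$. Its familiar regular sources consist of charged dust (see, e.g., [22]), which does not have the type (1).

Let the centres lie on one axis. Near $\mathbf x_i$ put $|\mathbf x-\mathbf x_i|=\alpha z$ and $t=m_i^2T/\alpha$. Then $H=m_i\tilde H/(\alpha z)$, where $\tilde H=1+O(\alpha)$ on the slab, with all derivatives. The metric becomes

$$m_i^{-2}g=-z^2\tilde H^{-2}dT^2+\tilde H^2\Big(\frac{dz^2}{z^2}+d\Omega^2\Big).\tag{31}$$

This is a diagonal $\Lambda$-metric of the form (12). As $\alpha\to0$ it tends to $\Gamma_0$ with $c=1$.

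The last construction of Section III D continues it statically to (26), with $R_0$ arbitrarily close to $m_i$. Since $\Lambda_i>3/m_i^2$, Section IV A supplies a core with constant $\Lambda_i$ and any of the three horizon types. These changes take place in disjoint balls, so they can be made independently at each centre. This proves statement C.

## VI. SUMMARY AND DISCUSSION

The regular configurations generated by $\Lambda_{\mu\nu}$ do not depend on spherical symmetry. With the algebraic type (1) kept exactly, we have obtained:

1) smooth de Sitter cores for every subextremal Kerr and Kerr–de Sitter exterior, obeying the WEC, with any central value $\Lambda>12\pi/\mathcal A_+$;

2) rotating counterparts of the $\Lambda$BH, the extreme $\Lambda$BH and the $\Lambda$ particle;

3) black holes whose exterior and event horizon are exactly Kerr, for $|a|<\sqrt3M/2$;

4) configurations obeying the DEC for all $|a|<M$;

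5) static equilibria of any number of collinear de Sitter cores.

The violation of the WEC found in Refs. [10–14] is thus a consequence of the Carter form (4). The vacuum structure (1) does not require it.

The construction has limits. The metric in the throat is obtained by a convergent iteration, not in closed form. In Sections IV A and IV C the horizons, when present, are round, and the angular momentum is carried by the vacuum in a throat of large proper length. We do not know whether that vacuum can be hidden behind a Kerr horizon when $|a|\ge\sqrt3M/2$.

As in Ref. [3], the tangential pressure is determined by the field equations. We have not derived it from a Lagrangian or from a single relation $p_\perp(\rho)$. Such a model would be needed to pose the question of stability, which we leave open.

## REFERENCES

[1] E. B. Gliner, Sov. Phys. JETP **22**, 378 (1966).

[2] I. Dymnikova, Gen. Rel. Grav. **24**, 235 (1992); Phys. Lett. B **472**, 33 (2000).

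[3] I. Dymnikova, *Variable cosmological constant – geometry and physics*, gr-qc/0010016.

[4] M. Mars, M. M. Martín-Prats and J. M. M. Senovilla, Class. Quantum Grav. **13**, L51 (1996).

[5] A. Burinskii, E. Elizalde, S. R. Hildebrandt and G. Magli, Phys. Rev. D **65**, 064039 (2002).

[6] I. Dymnikova, Phys. Lett. B **639**, 368 (2006).

[7] I. Dymnikova and E. Galaktionov, Class. Quantum Grav. **32**, 165015 (2015).

[8] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[9] M. Gürses and F. Gürsey, J. Math. Phys. **16**, 2385 (1975).

[10] C. Bambi and L. Modesto, Phys. Lett. B **721**, 329 (2013).

[11] J. C. S. Neves and A. Saa, Phys. Lett. B **734**, 44 (2014).

[12] R. Torres and F. Fayos, Gen. Rel. Grav. **49**, 2 (2017), arXiv:1611.03654.

[13] H. Maeda, arXiv:2107.04791.

[14] R. Torres, arXiv:2601.17509.

[15] N. Uchikata and S. Yoshida, arXiv:1506.06478.

[16] P. Beltracchi, arXiv:2206.04139.

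[17] J. M. Bardeen and G. T. Horowitz, Phys. Rev. D **60**, 104030 (1999).

[18] C. Mantoulidis and R. Schoen, Class. Quantum Grav. **32**, 205002 (2015).

[19] J. Corvino, Commun. Math. Phys. **214**, 137 (2000).

[20] S. Czimek and I. Rodnianski, arXiv:2210.09663.

[21] S. D. Majumdar, Phys. Rev. **72**, 390 (1947); A. Papapetrou, Proc. Roy. Irish Acad. A **51**, 191 (1947); J. B. Hartle and S. W. Hawking, Commun. Math. Phys. **26**, 87 (1972).

[22] J. P. S. Lemos and V. T. Zanchin, gr-qc/0603101.
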